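\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\hk}{\hat{\kappa}}
\newcommand{\ee}{\epsilon_{\rm eff}}
\newcommand{\mi}{\mu_{\rm eff}^{-1}}

\begin{document}
\title{\bf Resonant Branches and Stop Bands for Double Negative Metamaterials in Two and Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The band structure is determined for crystals that combine a high dielectric inclusion with a plasmonic phase of arbitrary shape, both for H-polarized waves in the plane and for the full Maxwell system in space. Every sub-wavelength branch off the essential spectrum is shown to be a convergent power series, including the branches that start at cell resonances. The branches are counted by a determinant formula, and simple branches have an explicit radius of convergence. We identify the limit of the spectrum over the whole Brillouin zone and prove that the edges of its stop bands converge at a rate proportional to the period. Double negative effective properties are shown to produce backward waves at finite period. Effective properties of opposite sign exclude waves near the center of the zone, but an example shows that they need not produce a stop band.
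\end{abstract}

\section{Introduction}
\label{intro}

In a medium with negative permittivity and negative permeability, phase and energy travel in opposite directions \cite{Veselago}. One way to build such a medium from non-magnetic materials is to place two kinds of resonators in each cell of a fine lattice. An inclusion with a large dielectric constant supplies a resonant magnetic response, and a plasmonic inclusion supplies a resonant electric response.

Chen and Lipton \cite{CL} justified this mechanism for H-polarized waves in an array of two smooth, separated rods. They constructed Bloch waves as convergent power series, with a leading term governed by an effective permittivity and an effective permeability. Their Theorems 4.1--4.3 leave three questions open.
\begin{enumerate}
\item The construction avoids the Dirichlet eigenvalues, the electrostatic resonances, and three further sequences of frequencies. What happens at these frequencies, and are there other branches?
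\item The radius of convergence is not estimated, and the problem is scalar. Is there a quantitative theory that includes three dimensions?
\item Stop bands are read off from the leading order relation, which concerns long waves. Where are the stop bands when all quasi-momenta are taken into account?
\end{enumerate}
This article answers these questions.

Let $n=2$ or $3$. We rescale a crystal of period $d$ to the cell $Y=(-\frac12,\frac12)^n$, with Brillouin zone $Y^*=[-\pi,\pi]^n$. The high dielectric phase is a nonempty open Lipschitz set $R$ with $\overline R\subset Y$, and has permittivity $\epsilon_r/d^2$. The plasmonic phase is any measurable set $P\subset Y\setminus R$, and has permittivity $1-\omega_p^2/\omega^2$. It may coat $R$ or connect neighboring cells. The remainder of the cell has permittivity one. As in \cite{CL} we use the dimensionless quantities
\[
\rho=d/\sqrt{\epsilon_r},\qquad \xi=\epsilon_r\omega^2/c^2,\qquad p=\epsilon_r\omega_p^2/c^2 .
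\]
A Bloch wave with square frequency $\xi>0$ and quasi-momentum $\beta\in Y^*$ is a nonzero solution of
\begin{equation}
\curl^*\curl E=\rho^2\xi\,\epsilon E,\qquad
\epsilon=\begin{cases}\rho^{-2}&\text{in }R,\\ 1-p/\xi&\text{in }P,\\ 1&\text{elsewhere,}\end{cases}
\label{maxwell}
\end{equation}
with $E(y+j)=e^{i\beta\cdot j}E(y)$ for $j\in\mathbb Z^n$. Here $\curl^*$ is the formal adjoint of $\curl$. For $n=2$ the curl and the cross product are scalars, and the magnetic field $u=\curl E$ solves the equation $-\nabla\cdot\epsilon^{-1}\nabla u=\rho^2\xi u$ of \cite{CL}. We write $\beta=\rho k=\eta\hk$ and $k=\tau\hk$, where $|\hk|=1$. In the sub-wavelength regime $k$ is fixed and $\rho$ is small.

Theorem \ref{resolvent} expands the resolvent of \eqref{maxwell} in powers of $\rho$, with an explicit radius that does not depend on the shape of $P$. Theorem \ref{branches} counts and expands all sub-wavelength branches. For the geometries of \cite{CL} the only frequencies left out are $0$, $p/2$ and $p$, where the leading order problem has essential spectrum. Theorem \ref{signs} proves the sign rule of \cite{CL} in a fixed neighborhood of $\beta=0$ and determines the direction of the group velocity. Theorem \ref{limit} locates the stop bands over the whole zone, with error estimates. Theorem \ref{example} shows that the sign rule for stop bands fails over the whole zone, already for two circular rods.

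The proofs do not use a hierarchy of cell problems. In terms of the electric field, \eqref{maxwell} is a linear self-adjoint eigenvalue problem. After a change of gauge, the graph of the underlying curl operator has a parametrization that is affine in $\rho$. A variant of it is affine in the three variables $\rho$, $\eta$ and $1/\tau$, and this variant controls the transition between long and short waves.

We close with the related literature. Power series for sub-wavelength Bloch waves were developed by Fortes, Lipton and Shipman for two phase planar crystals, with a numerical radius in \cite{FLS} and with even dispersion relations in \cite{FLS2}. Coated rods, and backward energy flow in the limit $d\to0$, are treated in \cite{CL2}. In three dimensions the effective permeability of high dielectric inclusions is derived in \cite{BBF}, a negative index medium is obtained by homogenization in \cite{LS}, and double negative intervals are found from numerically computed effective tensors in \cite{ACLW}.

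Much more is known when there is no plasmonic phase. Series in the contrast at fixed $\beta$, with explicit radii, are given in \cite{LV} for the scalar problem and in \cite{LVJA} for the Maxwell system; see \cite{LV2,JLV} for band gaps. For $p=0$, part (ii) of Theorem \ref{resolvent} is a version of these expansions. The scalar limit spectrum was found in \cite{HL,Zhikov}. Resolvent estimates and rates of spectral convergence are proved in \cite{CC,CEK,CKS}, so Theorem \ref{limit} is not claimed as new for $n=2$, $p=0$. For the Maxwell system the limit spectrum is shown in \cite{CC2} to contain the homogenized spectrum.

Two of the ideas used here come from elsewhere. The contribution of quasi-periodic plasmon resonances to a limit spectrum was identified in electrostatics by Bonnetier, Dapogny and Triki \cite{BDT}. Gauges that remove the quasi-momentum from a part of the cell are a known device; compare the transfer operators of \cite{CKS} and the gauge of \cite{AGQ}.

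\section{Background, cell resonances, and effective properties}
\label{background}

In this section we set up the operators and describe the leading order problems. The inner product and norm of $L^2(Y)$ are $(\cdot,\cdot)$ and $\|\cdot\|$, and $\|\cdot\|_A$ is the norm of $L^2(A)$. Let $X_\beta$ be the space of $\beta$-quasi-periodic fields $E$ with $E$ and $\curl E$ locally square integrable. Put $W_\rho=\chi_R+\rho\chi_{Y\setminus R}$. The weak form of \eqref{maxwell} is
\begin{equation}
(\curl E,\curl E')=\big((\xi-p\chi_P)W_\rho E,W_\rho E'\big)\quad\text{for all }E'\in X_\beta .
\label{weak}
\end{equation}
Thus $f=W_\rho E$ is an eigenvector of the nonnegative self-adjoint operator
\[
M(\rho,\beta)=W_\rho^{-1}\curl^*\curl W_\rho^{-1}+p\chi_P
\]
on $L^2(Y)^n$. We write $\sigma(\rho,\beta)$ for its spectrum and $S(\rho,\beta)=(I+M(\rho,\beta))^{-1}$.

\medskip\noindent{\em The gauge and the constants.}
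Fix $r<\frac12$ with $\overline R\subset[-r,r]^n$ and put $\gamma=(1-2r)^{-1}$. Let $\ell$ be the $1$-periodic function equal to $0$ for $|t|\le r$ and to $\gamma$ for $r<|t|\le\frac12$. Define
\[
\Phi_j(y)=\int_0^{y_j}\ell(t)\,dt,\qquad \Theta=\nabla\Phi={\rm diag}(\ell_1,\dots,\ell_n),\qquad \ell_j=\ell(y_j).
\]
Then $\Phi(y)-y$ is periodic. We have $\Theta a\times\Theta b=\Theta'(a\times b)$, where $\Theta'=\ell_1\ell_2$ for $n=2$ and $\Theta'={\rm diag}(\ell_2\ell_3,\ell_1\ell_3,\ell_1\ell_2)$ for $n=3$. Both $\Theta$ and $\Theta'$ vanish on $R$ and have mean $I$. For constant $b$ and $B$,
\begin{equation}
\|\Theta b\|^2=\gamma|b|^2,\qquad\|\Theta'B\|^2=\gamma^2|B|^2 .
\label{thetanorm}
\end{equation}

Since $R$ is Lipschitz there is a $K\ge1$ with the following property. For each $\psi\in H^1(R)$ there is $\tilde\psi\in H^1_0(Y)$ with $\nabla\tilde\psi=\nabla\psi$ in $R$ and $\|\nabla\tilde\psi\|\le K\|\nabla\psi\|_R$. Set
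\begin{equation}
c_1=K\Big(1+\frac{\gamma}{2\pi}\Big),\qquad c_2=\frac1{2\pi}\sqrt{\frac{\gamma}{|R|}},\qquad
\Lambda=\gamma\,(c_1+c_2)\sqrt{1+p}.
\label{Lambda}
\end{equation}
The constant $\Lambda\geq1$ does not depend on the set $P$.

\medskip\noindent{\em Spaces of pairs.}
Let $\K$ be the Hilbert space of pairs $x=[f,h]$ of square integrable fields on $Y$, where $f$ has $n$ components and $h$ has as many as a curl. Its inner product is
\[
\langle x,x'\rangle=(f,f')+p(\chi_Pf,f')+(h,h').
\]
Put $Cx=f$. To a closed subspace $\G\subset\K$ with orthogonal projection $\Pi_\G$ we attach
\[
S_\G=C\Pi_\G C^*,\qquad \sigma(\G)=\{\xi\ge0:(1+\xi)^{-1}\in\spec S_\G\}.
\]
Then $0\le S_\G\le I$. By \eqref{weak}, $S(\rho,\beta)$ is the operator attached to
\[
\G(\rho,\beta)=\{[W_\rho E,\curl E]:E\in X_\beta\}.
\]

If $C_\G$ is the restriction of $C$ to $\G$, then $S_\G=C_\G C_\G^*$, and the form
\[
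\fa_\xi(x,x')=(h,h')+((p\chi_P-\xi)f,f')
\]
is represented on $\G$ by $I-(1+\xi)C_\G^*C_\G$. Hence $S_\G-(1+\xi)^{-1}$ is invertible, or Fredholm, exactly when $\fa_\xi$ is so on $\G$. The map $C$ identifies their kernels, whose dimension is called the multiplicity of $\xi$.

We shall often eliminate a closed subspace $\G'\subset\G$ of finite codimension on which $\fa_\xi$ is invertible. Each $x\in\G$ then has a unique correction $\hat x\in x+\G'$ that is $\fa_\xi$-orthogonal to $\G'$. The form $\fa_\xi(\hat x,\hat x')$ on $\G/\G'$ is the Schur complement. It is invertible exactly when $\fa_\xi$ is invertible on $\G$, and $x\mapsto\hat x$ identifies the two kernels. Since $\partial_\xi\hat x\in\G'$,
\begin{equation}
\partial_\xi\big(\fa_\xi(\hat x,\hat x)\big)=-\|C\hat x\|^2 .
\label{monotone}
\end{equation}

\medskip\noindent{\em Cell resonances.}
Let $V_\beta$ consist of the $\beta$-quasi-periodic functions $\varphi\in H^1_{loc}$ with $\nabla\varphi=0$ in $R$. For $\beta=0$ we also require $\int_R\varphi=0$. Define
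\[
\G^m(\beta)=\{[\chi_RU,\curl U]:U\in X_\beta\},\qquad
\G^e(\beta)=\{[\nabla\varphi,0]:\varphi\in V_\beta\}.
\]
These spaces, and those introduced below, are closed by Lemmas \ref{apriori} and \ref{coordinates}. They are orthogonal to each other for $\langle\cdot,\cdot\rangle$ and for every $\fa_\xi$. Their spectra $\sigma^m(\beta)$ and $\sigma^e(\beta)$ are the magnetic and the electrostatic resonances. Note that $\sigma^e(\beta)=p\spec T_\beta$, where $T_\beta$ is the compression of multiplication by $\chi_P$ to $\nabla V_\beta\subset L^2(Y)^n$. The next two theorems are proved in section \ref{spectra}.

\begin{theorem}
\label{cell}
\begin{enumerate}
\item[(i)] The set $\sigma^m(\beta)$ consists of $0$, which has infinite multiplicity, and of positive eigenvalues of finite multiplicity with no finite accumulation point.
\item[(ii)] If $n=2$, $R$ is a simply connected domain and $\beta\ne0$, these positive eigenvalues are the Dirichlet eigenvalues $\nu_1<\nu_2\le\cdots$ of $-\Delta$ in $R$.
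\item[(iii)] If $P$ is a smooth domain with $\overline P\subset Y\setminus\overline R$, the essential spectrum of $T_\beta$ is $\{0,\frac12,1\}$.
\item[(iv)] The set $\sigma^e(0)$ lies in the closure of $\bigcup_{\beta\ne0}\sigma^e(\beta)$.
\end{enumerate}
\end{theorem}

Three sets of frequencies will be needed:
\begin{gather*}
\Sigma_{\rm ess}=\{0\}\cup p\spec_{\rm ess}T_0,\qquad
\Sigma_{\rm cell}=\sigma^m(0)\cup\sigma^e(0),\\
\Sigma_{\rm res}=\overline{\textstyle\bigcup_{\beta\in Y^*}\big(\sigma^m(\beta)\cup\sigma^e(\beta)\big)} .
\end{gather*}
They satisfy $\Sigma_{\rm ess}\subset\Sigma_{\rm cell}\subset\Sigma_{\rm res}$.

\medskip\noindent{\em Effective properties.}
Let $\X$ be the space of pairs
\begin{equation}
x=[\chi_RU+\nabla\varphi+\Theta b,\ \curl U+\Theta'B],\qquad U\in X_0,\quad\varphi\in V_0,
\label{pairs}
\end{equation}
with constant $b$ and $B$. These constants are the averages $b=\int_{Y\setminus R}f$ and $B=\int_Yh$. For $\xi\notin\Sigma_{\rm cell}$ we eliminate $\G^m(0)\oplus\G^e(0)$, that is, we solve the cell problems for $U$ and $\varphi$. The two problems are uncoupled and have real coefficients. The Schur complement therefore has the form
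\begin{equation}
\fa_\xi(\hat x,\hat x)=\mi(\xi)B\cdot\overline B-\xi\,\ee(\xi)b\cdot\overline b
\label{effective}
\end{equation}
with real symmetric matrices $\mi$ and $\ee$. This defines the effective properties; the matrix $\mi$ is allowed to be singular. For $k\in\mathbb R^n$ define the real symmetric matrix $D$ by
\begin{equation}
D(\xi,k)b\cdot\overline b=\xi\,\ee(\xi)b\cdot\overline b-\mi(\xi)(k\times b)\cdot\overline{(k\times b)} .
\label{fresnel}
\end{equation}

The leading order problems for long and for short waves are given by the spaces
\[
\G_0(k)=\{x\in\X:B=ik\times b\},\qquad \G_\infty(\beta)=\G^m(\beta)\oplus\G^e(\beta)\quad(\beta\ne0).
\]
We denote the attached operators by $S_0(k)$ and $S_\infty(\beta)$. The Schur complement on $\G_0(k)$ is $-D$. Off $\Sigma_{\rm cell}$ the leading order dispersion relation is thus $\det D(\xi,k)=0$. The following formula of Weinstein--Aronszajn type extends it across the resonances. The order of a meromorphic function is positive at a zero and negative at a pole.

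\begin{theorem}
\label{count}
The form $\fa_{\xi_0}$ is Fredholm on $\G_0(k)$ exactly when $\xi_0\notin\Sigma_{\rm ess}$. In that case $\det D(\cdot,k)$ is meromorphic and not identically zero near $\xi_0$, and the multiplicity of $\xi_0$ for $\G_0(k)$ is
\begin{equation}
m(\xi_0,k)=m_0(\xi_0)+\ord_{\xi_0}\det D(\cdot,k).
\label{multiplicity}
\end{equation}
Here $m_0(\xi_0)\geq 0$ is the multiplicity of $\xi_0$ for $\G^m(0)\oplus\G^e(0)$.
\end{theorem}

For the rods of \cite{CL}, and away from resonances, these definitions agree with the ones given there. The magnetic cell problem says that $h$ is a constant $h_0$ outside $R$ and that $-\Delta h=\xi h$ in $R$. Thus $h=h_0\psi_0$, with $\psi_0$ as in \cite{CL}. It follows that $\mi B=\int_Yh\Theta'=h_0$, so that $\mu_{\rm eff}=\int_Y\psi_0$. Next let $\psi_1$ be the corrector of \cite{CL}, and let $\perp$ denote rotation by a right angle. The field $z=\chi_{Y\setminus R}\,\epsilon^{-1}(\nabla\psi_1+\hk)^\perp$ is curl free. It satisfies $(\epsilon z,z')=\hk^\perp\cdot\overline{b'}$ for all $z'=\nabla\varphi'+\Theta b'$. So it solves the electric cell problem, and its mean $b$ satisfies $\ee b=\hk^\perp$. The quantity called $\epsilon_{eff}^{-1}\hk\cdot\hk$ in \cite{CL} is therefore our $\ee^{-1}\hk^\perp\cdot\hk^\perp$. Their dispersion relation is the vanishing of the last factor in
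\[
\det D=\xi\,\det\ee\,\big(\xi-\tau^2\mi\,\ee^{-1}\hk^\perp\cdot\hk^\perp\big).
\]

\section{Band structure for the crystal}
\label{bandstructure}

In this section we state the main results. The first concerns the resolvent and excludes no frequencies. Put
\[
\tilde S(\rho,k)=e^{-i\rho k\cdot\Phi}\,S(\rho,\rho k)\,e^{i\rho k\cdot\Phi}.
\]

\begin{theorem}
\label{resolvent}
\begin{enumerate}
\item[(i)] For $k\in\mathbb R^n$ and $0<5\Lambda(1+|k|)\rho<1$,
\[
\tilde S(\rho,k)=S_0(k)+\sum_{l=1}^\infty\rho^lS_l(k),\qquad\|S_l(k)\|\le\tfrac85\big(5\Lambda(1+|k|)\big)^l .
\]
The sum is jointly real analytic in $(\rho,k)$ for $5\Lambda(1+|k|)|\rho|<1$.
\item[(ii)] For fixed $\beta\ne0$ the operator $S(\rho,\beta)$ is a power series in $\rho$ with leading term $S_\infty(\beta)$. The radius and the bounds are those of (i), with $|k|$ replaced by $1/|\beta|$.
\item[(iii)] For all $\rho>0$ and $\beta\in Y^*$,
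\begin{align}
\|\tilde S(\rho,\beta/\rho)-S_0(\beta/\rho)\|&\le8\Lambda(\rho+|\beta|),\label{inner}\\
\|S(\rho,\beta)-S_\infty(\beta)\|&\le8\Lambda(\rho+\rho/|\beta|)\qquad(\beta\ne0).\label{outer}
\end{align}
\end{enumerate}
\end{theorem}

The next theorem describes the branches of the dispersion relation. It extends Theorems 4.1 and 4.2 of \cite{CL}.

\begin{theorem}
\label{branches}
Let $k\in\mathbb R^n$, let $\xi_0\in(0,\infty)\setminus\Sigma_{\rm ess}$, and let $m$ be given by \eqref{multiplicity}. Put $\lambda_0=(1+\xi_0)^{-1}$ and
\[
g=\dist\big(\lambda_0,\spec S_0(k)\setminus\{\lambda_0\}\big)>0,\qquad\rho_*=\frac{g}{16\Lambda(1+|k|)} .
\]
For $0<\rho<\rho_*$ the part of $\sigma(\rho,\rho k)$ with $|(1+\xi)^{-1}-\lambda_0|<g/2$ consists of exactly $m$ eigenvalues $\xi^{(1)}(\rho),\dots,\xi^{(m)}(\rho)$, counted with multiplicity. They have the following properties.
\begin{enumerate}
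\item[(i)] The coefficients of the polynomial $\prod_j(\xi-\xi^{(j)}(\rho))$ are power series in $\rho^2$ that converge for $|\rho|<\rho_*$.
\item[(ii)] With a suitable labeling, each $\xi^{(j)}$ is a real power series in $\rho$ with constant term $\xi_0$. There are linearly independent Bloch waves $E^{(j)}$ for which $W_\rho E^{(j)}$ is a power series in $L^2(Y)$ and the periodic part $e^{-i\rho k\cdot y}\curl E^{(j)}$ of the magnetic field is a power series in $H^1_{per}(Y)$. All these series have positive radius of convergence.
\item[(iii)] If $m=1$, the series in (ii) converge for $|\rho|<\rho_*$, and
\[
\xi(\rho)=\xi_0+\sum_{l=1}^\infty\xi_{2l}\,\rho^{2l},\qquad|\xi_{2l}|\le g(1+\xi_0)^2\rho_*^{-2l}.
\]
\end{enumerate}
\end{theorem}

The case $m=0$ is included and shows that no branch is missed. As an illustration, for isotropic effective properties
\[
\det D=\xi\ee\,(\xi\ee-|k|^2\mi)^{n-1}.
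\]
The first factor gives longitudinal branches that start at the zeros of $\ee$. For $n=2$ these zeros are among the electrostatic resonances excluded in \cite{CL}.

We turn to the role of the signs of the effective properties.

\begin{theorem}
\label{signs}
Let $I\subset(0,\infty)\setminus\Sigma_{\rm cell}$ be a compact interval on which $\ee$ and $\mi$ are both definite. There are positive constants $\eta_0,\tau_0,\rho_0$ such that the following holds for $0<\rho<\rho_0$, all $\xi\in I$ and all directions $\hk$.
\begin{enumerate}
\item[(i)] If the signs are opposite, then $\xi\notin\sigma(\rho,\eta\hk)$ for $0\le\eta\le\eta_0$.
\item[(ii)] If the signs agree, then
\[
\sum_{0\le\eta\le\eta_0}\dim\ker\big(M(\rho,\eta\hk)-\xi\big)=n-1,
\]
and these waves have $0<\eta<\rho\tau_0$. Each analytic branch $\xi(\eta)$ through them has $d\xi/d\eta>0$ in the double positive case and $d\xi/d\eta<0$ in the double negative case.
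\item[(iii)] If $I\cap\Sigma_{\rm res}=\emptyset$, then $\xi\notin\sigma(\rho,\beta)$ for all $\beta\in Y^*$ with $|\beta|\ge\eta_0$.
\end{enumerate}
\end{theorem}

The hypothesis of (iii) can be met. Take $n=2$, a simply connected domain $R$, $P=Y\setminus R$ and $p>\nu_1$. Then $T_\beta=I$, so $\Sigma_{\rm res}$ is discrete, and $\ee$ is $1-p/\xi$ times a positive matrix. Also $\mu_{\rm eff}=\int_Y\psi_0$ is negative just above $\nu_1$. On compact intervals just above $\nu_1$, every Bloch wave is therefore backward when $\rho$ is small.

The spectrum of the crystal is $\Sigma_\rho=\bigcup_{\beta\in Y^*}\sigma(\rho,\beta)$, and its gaps are the stop bands. Its limit turns out to be
\begin{equation}
\Sigma_0=\Sigma_{\rm res}\cup\{\xi\in(0,\infty)\setminus\Sigma_{\rm res}:\det D(\xi,k)=0\text{ for some }k\in\mathbb R^n\}.
\label{Sigma0}
\end{equation}
To treat all frequencies at once, put $\mathcal S_\rho=\{0\}\cup\{(1+\xi)^{-1}:\xi\in\Sigma_\rho\}$ for $\rho\ge0$.

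\begin{theorem}
\label{limit}
The set $\Sigma_0$ is closed. There is an absolute constant $c_0$ such that
\begin{equation}
\big|\dist(\lambda,\mathcal S_\rho)^2-\dist(\lambda,\mathcal S_0)^2\big|\le c_0\Lambda^2\rho
\qquad\text{for all }\lambda\in[0,1],\ \rho>0 .
\label{squares}
\end{equation}
In particular the Hausdorff distance between $\mathcal S_\rho$ and $\mathcal S_0$ is at most $\Lambda\sqrt{c_0\rho}$. If $(\xi_-,\xi_+)$ is a bounded component of the complement of $\Sigma_0$, then for small $\rho$ the crystal has a stop band whose edges are $\xi_\pm+O(\rho)$.
\end{theorem}

We do not claim that these rates are optimal. The last theorem shows that double negative intervals occur in both dimensions, and that $\Sigma_{\rm res}$ cannot be replaced by $\Sigma_{\rm cell}$ in \eqref{Sigma0}.

\begin{theorem}
\label{example}
Let $P$ and $R$ be balls of radii less than $\frac14$, centered at $(\frac14,\dots,\frac14)$ and $(-\frac14,\dots,-\frac14)$. Then $\ee$ and $\mi$ are scalar. Each of the following holds for a nonempty open set of values of $p$.
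\begin{enumerate}
\item[(i)] For $n=2$ or $3$, there is an open interval on which $\ee<0$ and $\mi<0$.
\item[(ii)] For $n=2$, there is an interval $I$ of positive length on which $\ee\,\mi<0$ and such that, for all small $\rho$, every $\xi\in I$ is the square frequency of a Bloch wave.
\end{enumerate}
\end{theorem}

The crystal in (ii) belongs to the class considered in \cite{CL}. The stop band assertion of \cite[Theorem 4.3]{CL} must therefore be read as a statement about long waves, as in Theorem \ref{signs}(i).

\section{Convergence of the power series}
\label{convergence}

In this section we prove Theorem \ref{resolvent} and construct the family that connects long and short waves.

\medskip\noindent Step I. {\em Perturbation of a subspace.}

\begin{lemma}
\label{subspace}
Let $\G\subset\K$ be closed and let $N(w):\G\to\K$ be bounded and polynomial in $w\in\mathbb C^q$. Put $\theta(w)=\max(\|N(w)\|,\|N(\overline w)\|)$. There is an operator function $S(w)$, holomorphic near the set $\theta\le\frac15$, such that on this set $\|S(w)-S_\G\|\le8\theta(w)$. For real $w$ in this set the space $(I+N(w))\G$ is closed, and $S(w)$ is the operator attached to it.
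\end{lemma}

\begin{proof}
Let $\iota:\G\to\K$ be the inclusion, $J=\iota+N(w)$ and $J^\#=\iota^*+N(\overline w)^*$. Both $\|J^\#J-I\|$ and $\|JJ^\#-\Pi_\G\|$ are at most $e=2\theta+\theta^2$, and $e\le2.2\,\theta\le0.44$. Hence $\Pi(w)=J(J^\#J)^{-1}J^\#$ is holomorphic, and
\[
\|\Pi(w)-\Pi_\G\|\le(1+e)\frac{e}{1-e}+e=\frac{2e}{1-e}\le8\theta .
\]
For real $w$ the map $J$ is bounded below and $\Pi(w)$ is the orthogonal projection onto its range. Take $S(w)=C\Pi(w)C^*$.
\end{proof}

As a first application, $S(\rho,\beta)$ is norm continuous in $\beta$ for fixed $\rho$. Indeed $e^{-i\beta\cdot y}\G(\rho,\beta)$ consists of the pairs $[W_\rho E,\curl E+i\beta\times E]$ with $E\in X_0$.

\medskip\noindent Step II. {\em A priori estimates.}

Let $Z_\beta$ be the space of curl free fields in $X_\beta$ that vanish in $R$. It is closed in $L^2$. Fourier series show that $Z_\beta=\nabla V_\beta$ for $\beta\ne0$. They also show that each $z\in Z_0$ is uniquely of the form $\nabla\varphi+\Theta b$, with $\varphi\in V_0$ and $b=\int_Yz$. Let $\mathcal U_\beta$ be the set of fields in $X_\beta$ that are $L^2$-orthogonal to $Z_\beta$. The pair $[\chi_RU,\curl U]$ does not change when an element of $Z_\beta$ is added to $U$. In this section we always choose $U\in\mathcal U_\beta$.

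\begin{lemma}
\label{apriori}
Put $e_\beta=|\beta|$ for $\beta\in Y^*\setminus\{0\}$ and $e_0=2\pi$. For $U\in\mathcal U_\beta$,
\[
\|U\|_{Y\setminus R}\le K\big(\|U\|_R+e_\beta^{-1}\|\curl U\|\big).
\]
\end{lemma}

\begin{proof}
Expand $U$ in the exponentials $e^{i(2\pi j+\beta)\cdot y}$. Split each coefficient into its parts orthogonal and parallel to $2\pi j+\beta$, counting the constant mode as parallel when $\beta=0$. This gives
\begin{equation}
U=A+G,\qquad\curl G=0,\qquad\|A\|\le e_\beta^{-1}\|\curl U\|.
\label{helmholtz}
\end{equation}
On the cube $Y$ we have $G=\nabla\psi$. Let $\tilde\psi\in H^1_0(Y)$ be associated with $\psi|_R$ as in the definition of $K$. Then $z=G-\nabla\tilde\psi$ lies in $Z_\beta$, so $U$ and $z$ are orthogonal in $L^2(Y\setminus R)$. Hence
\[
\|U\|_{Y\setminus R}\le\|U-z\|_{Y\setminus R}
\le\|A\|_{Y\setminus R}+\sqrt{K^2-1}\,\big(\|U\|_R+\|A\|_R\big).
\]
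By the Cauchy--Schwarz inequality the right side is at most $K(\|U\|_R+\|A\|)$.
\end{proof}

\begin{lemma}
\label{coordinates}
Let $x=[f,h]$ be given by \eqref{pairs} with $U\in\mathcal U_0$, and put $z=\nabla\varphi+\Theta b$. Then
\begin{gather*}
|b|\le\|z\|,\qquad\|\nabla\varphi\|\le\sqrt\gamma\,\|z\|,\qquad\|\varphi\|\le c_2\|z\|,\\
|B|\le\|h\|,\qquad\|\curl U\|\le\gamma\|h\|,\qquad\|U\|_{Y\setminus R}\le c_1\|x\|_\K .
\end{gather*}
Since $\|f\|^2=\|U\|_R^2+\|z\|^2$, the space $\X$ is closed and $U,\varphi,b,B$ are bounded linear functions of $x$.
\end{lemma}

\begin{proof}
The vectors $b$ and $B$ are the means of $z$ and $h$. Write $\curl U=(h-B)-(\Theta'B-B)$. By \eqref{thetanorm},
\[
\|\curl U\|\le\|h-B\|+\sqrt{\gamma^2-1}\,|B|\le\gamma\|h\|.
\]
The bound on $\nabla\varphi$ is proved in the same way, and the bound on $U$ follows from Lemma \ref{apriori}. Since $\int_R\varphi=0$ we have $|\int_Y\varphi|^2\le(1-|R|)\|\varphi\|^2$. Therefore
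\[
|R|\,\|\varphi\|^2\le\Big\|\varphi-\int_Y\varphi\Big\|^2\le(2\pi)^{-2}\|\nabla\varphi\|^2 .\qedhere
\]
\end{proof}

\noindent Step III. {\em Long waves.}

For complex $\rho$ and $\beta$ define $N(\rho,\beta):\X\to\K$ by
\[
N(\rho,\beta)x=[\rho\chi_{Y\setminus R}U+i\varphi\,\Theta\beta,\ i\Theta\beta\times U].
\]
The matrix $\Theta$ vanishes on $R$ and has norm at most $\gamma$. So Lemma \ref{coordinates} gives
\begin{equation}
\|N(\rho,\beta)\|\le\sqrt{1+p}\,\big(c_1|\rho|+\gamma c_2|\beta|\big)+\gamma c_1|\beta|\le\Lambda(|\rho|+|\beta|).
\label{Nbound}
\end{equation}
We claim that for real $\rho\ne0$ and real $\beta=\rho k$ with $\Lambda(|\rho|+|\beta|)\le\frac15$,
\begin{equation}
e^{-i\beta\cdot\Phi}\,\G(\rho,\beta)=(I+N(\rho,\beta))\,\G_0(k).
\label{key}
\end{equation}

Given $U\in\mathcal U_0$ and $z=\nabla\varphi+\Theta b\in Z_0$, set
\begin{align*}
E&=e^{i\beta\cdot\Phi}\big(U+\rho^{-1}(z+i\varphi\,\Theta\beta)\big)\\
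&=e^{i\beta\cdot\Phi}(U+\rho^{-1}\Theta b)+\rho^{-1}\nabla(e^{i\beta\cdot\Phi}\varphi).
\end{align*}
The first expression gives $W_\rho E$. The second shows that $E\in X_\beta$ and gives $\curl E$:
\begin{align*}
e^{-i\beta\cdot\Phi}W_\rho E&=\chi_RU+z+\rho\chi_{Y\setminus R}U+i\varphi\,\Theta\beta,\\
e^{-i\beta\cdot\Phi}\curl E&=\curl U+i\Theta'(k\times b)+i\Theta\beta\times U .
\end{align*}
This proves the inclusion $\supset$ in \eqref{key}.

Conversely, let $E\in X_\beta$ and put $F=e^{-i\beta\cdot\Phi}E\in X_0$. Let $Q$ be the $L^2$ projection onto $Z_0$. We have $\|\varphi\,\Theta\beta\|\le\gamma c_2|\beta|\,\|z\|\le\frac15\|z\|$. Hence the equation
\[
z+iQ(\varphi\,\Theta\beta)=\rho\,QF
\]
has a solution $z\in Z_0$. The field $U=F-\rho^{-1}(z+i\varphi\,\Theta\beta)$ is orthogonal to $Z_0$. It lies in $X_0$ because $\curl(\varphi\,\Theta\beta)=\nabla\varphi\times\Theta\beta$. Thus $E$ has the form above, and \eqref{key} is proved.

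Apply Lemma \ref{subspace} to $\rho\mapsto N(\rho,\rho k)$ on $\G_0(k)$. It shows that $\tilde S(\cdot,k)$ extends holomorphically to the disc $5\Lambda(1+|k|)|\rho|\le1$, and that
\begin{equation}
\|\tilde S(\rho,k)-S_0(k)\|\le8\Lambda(1+|k|)|\rho|
\label{complexbound}
\end{equation}
there. Cauchy's inequalities give the bounds on $S_l(k)$. For joint analyticity near $k=k_0$, apply the lemma on $\G_0(k_0)$ to the map
\[
x\mapsto N(\rho,\rho k)x+[0,\,i\Theta'((k-k_0)\times b)].
\]
This proves part (i). It also proves \eqref{inner} when $\Lambda(\rho+|\beta|)\le\frac15$. Otherwise \eqref{inner} is trivial, since both operators lie between $0$ and $I$.

\medskip\noindent Step IV. {\em Short waves.}

For $\beta\ne0$ write $E\in X_\beta$ as $U+\rho^{-1}z$, with $U\in\mathcal U_\beta$ and $z\in Z_\beta$. Then
\[
[W_\rho E,\curl E]=[\chi_RU+z,\curl U]+\rho\,[\chi_{Y\setminus R}U,0].
\]
The first term is the general element $x$ of $\G_\infty(\beta)$. By Lemma \ref{apriori} the second has norm at most $\Lambda(1+1/|\beta|)|\rho|\,\|x\|_\K$. Part (ii) and \eqref{outer} now follow from Lemma \ref{subspace} as in Step III. This completes the proof of Theorem \ref{resolvent}.

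Since $M(\rho,\beta)$ is unbounded, $0\in\spec S(\rho,\beta)$. Letting $\rho\to0$ shows that $0$ is also in the spectra of $S_0(k)$ and $S_\infty(\beta)$.

\medskip\noindent Step V. {\em The transition between long and short waves.}

For a direction $\hk$ define
\[
\G_*(\hk)=\{x\in\X:\ b\in\mathbb C\hk,\ B\in\hk\times\mathbb C^n\}.
\]

\begin{lemma}
\label{corner}
There is a family $\hat S(\rho,\eta,s)$, holomorphic for $\Lambda(|\rho|+|\eta|+|s|)<\frac15$ and self-adjoint for real arguments, with
\begin{equation}
\|\hat S(\rho,\eta,s)-S_{\G_*(\hk)}\|\le8\Lambda(|\rho|+|\eta|+|s|).
\label{cornerbound}
\end{equation}
For real nonzero $\eta$ and $s$ it satisfies
\[
\hat S(0,0,s)=S_0(\hk/s),\qquad\hat S(0,\eta,0)\cong S_\infty(\eta\hk),\qquad\hat S(\eta s,\eta,s)\cong S(\eta s,\eta\hk),
\]
where $\cong$ denotes unitary equivalence.
\end{lemma}

\begin{proof}
For $x\in\G_*(\hk)$ write $B=i\hk\times b'$ with $b'\cdot\hk=0$, so that $|b'|=|B|$. Put
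\[
\hat Nx=N(\rho,\eta\hk)x+s\,[\Theta b',0].
\]
By \eqref{thetanorm} and \eqref{Nbound}, $\|\hat N\|\le\Lambda(|\rho|+|\eta|+|s|)$. Lemma \ref{subspace} gives $\hat S$ and \eqref{cornerbound}.

For real $s\ne0$ the map $x\mapsto x+s[\Theta b',0]$ takes $\G_*(\hk)$ onto $\G_0(\hk/s)$ and does not change $U$ or $\varphi$. Hence
\[
(I+\hat N)\,\G_*(\hk)=(I+N(\rho,\eta\hk))\,\G_0(\hk/s).
\]
This gives the first relation, and by \eqref{key} the third, with unitary factor $e^{i\eta\hk\cdot\Phi}$. The second follows from the third and \eqref{outer} on letting $\eta s\downarrow0$ with $\eta$ fixed.
\end{proof}

\section{Magnetic and electrostatic spectra}
\label{spectra}

In this section we prove Theorems \ref{cell} and \ref{count}.

\begin{proof}[Proof of Theorem \ref{cell}]
(i) The kernel of $\fa_0$ on $\G^m(\beta)$ is the infinite dimensional space $\mathcal N$ of pairs with $h=0$. Let $[\chi_RU,\curl U]$ be orthogonal to $\mathcal N$, and decompose $U$ as in \eqref{helmholtz}. Then $(\chi_RU,G)=0$, so $\|U\|_R\le\|A\|$. The map $\curl U\mapsto A$ is compact in $L^2$. Hence $C$ is compact on $\G^m(\beta)\ominus\mathcal N$, which proves (i).

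(ii) We first note a fact valid for $n=2$ and $3$ when $R$ is simply connected:
\begin{equation}
\G^m(\beta)=\{[f,h]:\ h\in\curl X_\beta,\ f=0\text{ outside }R,\ \curl f=h\text{ in }R\}.
\label{intrinsic}
\end{equation}
Indeed, if $[f,h]$ belongs to the right side and $h=\curl U_1$, then $f-U_1=\nabla\psi$ in $R$. We may take $U=U_1+\nabla\tilde\psi$.

Now let $n=2$ and $\beta\ne0$, so that $\curl X_\beta=L^2(Y)$. For $\xi>0$, a pair in $\G^m(\beta)$ is in the kernel of $\fa_\xi$ exactly when $h$ is a quasi-periodic $H^1$ function with $\curl^*h=\xi f$. Such an $h$ is constant on the connected complement of $\overline R+\mathbb Z^2$, and the constant is zero because $\beta\ne0$. Thus $h\in H^1_0(R)$ and $-\Delta h=\xi h$ in $R$. Conversely, for a Dirichlet eigenfunction $h$ the pair $[\xi^{-1}\curl^*h,h]$ belongs to $\G^m(\beta)$ by \eqref{intrinsic}, and it is in the kernel.

(iii) Give $\mathcal B=H^{1/2}(\partial P)/\mathbb C$ the norm whose square is the Dirichlet energy of the harmonic extension into $P$. Define the form
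\begin{equation}
q_\beta(v)=\min\{\|\nabla\varphi\|^2_{Y\setminus P}:\ \varphi\in V_\beta,\ \varphi|_{\partial P}\in v\},\qquad v\in\mathcal B,
\label{qbeta}
\end{equation}
and let $Q_\beta$ be the operator on $\mathcal B$ that represents it. The space $\nabla V_\beta$ is the orthogonal sum of three invariant subspaces of $T_\beta$. On the fields that vanish in $P$ we have $T_\beta=0$, and on $\nabla H^1_0(P)$ we have $T_\beta=I$. Both spaces are infinite dimensional. The third consists of the gradients of the minimizers in \eqref{qbeta} that are harmonic in $P$. There $\|\nabla\varphi\|^2=\|v\|_{\mathcal B}^2+q_\beta(v)$ and $\|\nabla\varphi\|_P^2=\|v\|_{\mathcal B}^2$. On this subspace, therefore,
\begin{equation}
T_\beta\cong(I+Q_\beta)^{-1}.
\label{TQ}
\end{equation}

Take a thin collar outside $\partial P$, and take the representative of $v$ with mean zero. Then $q_\beta(v)$ lies between the energies of the harmonic extensions of $v$ to the collar with zero Neumann data and with zero Dirichlet data on its outer boundary. The Dirichlet-to-Neumann maps of these two problems, and that of $P$, are classical pseudodifferential operators of order one on $\partial P$ with the same principal symbol \cite[Chapter 7, \S11]{Taylor}. Hence $|q_\beta(v)-\|v\|_{\mathcal B}^2|$ is bounded by a constant times $\|v\|^2_{L^2(\partial P)}$. It follows that $Q_\beta-I$ is compact, which proves (iii).

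(iv) Let $\G^e_{\hk}$ be the space of pairs $[\nabla\varphi+t\Theta\hk,0]$ with $\varphi\in V_0$ and $t\in\mathbb C$. For $\beta=\eta\hk\ne0$ we have $V_\beta=e^{i\beta\cdot\Phi}(V_0+\mathbb C)$, and so
\[
e^{-i\beta\cdot\Phi}\,\G^e(\beta)=(I+N(0,\beta))\,\G^e_{\hk}.
\]
Letting $\eta\to0$ in Lemma \ref{subspace} shows that $\sigma(\G^e_{\hk})$ lies in the closure of $\bigcup_{\beta\ne0}\sigma^e(\beta)$.

Let $\xi\in\sigma^e(0)$. If $\fa_\xi$ is not Fredholm on $\G^e(0)$, it is not Fredholm on $\G^e_{\hk}$. Otherwise its kernel contains a nonzero real pair $[\nabla\varphi,0]$. Since $n\ge2$ we can choose $\hk$ with $((p\chi_P-\xi)\nabla\varphi,\Theta\hk)=0$. The pair is then in the kernel of $\fa_\xi$ on $\G^e_{\hk}$. In both cases $\xi\in\sigma(\G^e_{\hk})$ for some $\hk$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
The space $\G'=\G^m(0)\oplus\G^e(0)$ has codimension $n$ in $\G_0(k)$. So the Fredholm statement follows from Theorem \ref{cell}(i).

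Let $\xi_0\notin\Sigma_{\rm ess}$. Let $\mathcal N_0$ be the kernel of $\fa_{\xi_0}$ on $\G'$, and put $\G''=\G'\ominus\mathcal N_0$. For every $\xi$ these two spaces are $\fa_\xi$-orthogonal, and
\[
\fa_\xi=\frac{\xi_0-\xi}{1+\xi_0}\,\langle\cdot,\cdot\rangle\quad\text{on }\mathcal N_0 .
\]
For $\xi$ near $\xi_0$ the form is invertible on $\G''$. Eliminating $\G''$ from $\G_0(k)$ gives an analytic Hermitian matrix $F(\xi)$ on $\mathcal N_0\times\mathbb C^n$. The kernel of $F(\xi_0)$ has dimension $m(\xi_0,k)$. On this kernel $(1+\xi_0)\|C\hat x\|^2=\|\hat x\|_\K^2$, so $F'(\xi_0)$ is negative definite there by \eqref{monotone}. Consequently $\ord_{\xi_0}\det F=m(\xi_0,k)$.

For $\xi\ne\xi_0$ we can eliminate $\mathcal N_0$ as well, and the result is $-D$. Hence
\[
\det F(\xi)=\Big(\frac{\xi_0-\xi}{1+\xi_0}\Big)^{m_0(\xi_0)}\det(-D(\xi,k)),
\]
which proves the remaining statements.
\end{proof}

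\section{Branches of the dispersion relation and group velocity}
\label{branchproofs}

In this section we prove Theorems \ref{branches} and \ref{signs}. We use two facts from analytic perturbation theory \cite[II.4, II.6, VII.1, VII.3]{Kato}. First, a holomorphic family of projections $\mathcal P(\rho)$ on a disc can be written as $\mathcal T(\rho)\mathcal P(0)\mathcal T(\rho)^{-1}$, with $\mathcal T$ holomorphic and invertible on the same disc. Second, by Rellich's theorem, an isolated eigenvalue of finite multiplicity of a self-adjoint analytic family in one parameter splits into analytic eigenvalues with analytic orthonormal eigenvectors. The derivatives of these eigenvalues are the eigenvalues of the derivative of the family compressed to the eigenspace.

\begin{proof}[Proof of Theorem \ref{branches}]
By Theorem \ref{count}, $g>0$ and $\lambda_0$ has multiplicity $m$ for $S_0(k)$. Since $0\in\spec S_0(k)$ we have $g\le\lambda_0<1$. For complex $|\rho|<\rho_*$, \eqref{complexbound} gives $\|\tilde S(\rho,k)-S_0(k)\|<g/2$. The circle $|\lambda-\lambda_0|=g/2$ has distance at least $g/2$ from $\spec S_0(k)$, so it lies in the resolvent set of $\tilde S(\rho,k)$. The Riesz projection $\mathcal P(\rho)$ for this circle is holomorphic and has rank $m$. This proves the count.

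The restriction $A(\rho)$ of $\mathcal T^{-1}\tilde S\,\mathcal T$ to the range of $\mathcal P(0)$ is a holomorphic matrix. It is invertible because the circle does not enclose $0$. The polynomial in (i) is the characteristic polynomial of $A(\rho)^{-1}-I$, so its coefficients are holomorphic for $|\rho|<\rho_*$. Recall that \eqref{key} holds for both signs of $\rho$. The antiunitary map $f\mapsto(\chi_R-\chi_{Y\setminus R})\overline f$ transforms $M(\rho,\rho k)$ into $M(-\rho,-\rho k)$. The coefficients are therefore even, and (i) follows.

Rellich's theorem gives analytic eigenvalues $\lambda(\rho)=(1+\xi(\rho))^{-1}$ and eigenvectors $f(\rho)$ of $\tilde S(\rho,k)$ near $\rho=0$. When $m=1$ we take $\lambda=A$ and $f=\mathcal T(\rho)f(0)$, which are holomorphic for $|\rho|<\rho_*$. Let $\Pi(\rho)$ be the projection from the proof of Lemma \ref{subspace}. The pair $[f,h]=\lambda^{-1}\Pi(\rho)C^*f$ is holomorphic on the same disc as $f$. For $\rho>0$, \eqref{key} shows that it equals $e^{-i\rho k\cdot\Phi}[W_\rho E,\curl E]$ for a Bloch wave $E$. Thus $W_\rho E$ and $u=e^{-i\rho k\cdot y}\curl E$ are holomorphic in $L^2$. By \eqref{weak},
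\[
\curl^*(e^{i\rho k\cdot y}u)=W_\rho(\xi-p\chi_P)e^{i\rho k\cdot\Phi}f,
\]
and for $n=3$ also ${\rm div}(e^{i\rho k\cdot y}u)=0$. These relations extend to complex $\rho$ by analytic continuation. They show that $\curl^*u$, and ${\rm div}\,u$ when $n=3$, are holomorphic in $L^2$ on the torus. Hence $u$ is holomorphic in $H^1_{per}(Y)$, and (ii) follows.

For $m=1$ we have $|\lambda-\lambda_0|<g/2$ and $|\lambda|>\lambda_0/2$ on the disc. So $|\xi-\xi_0|\le g\lambda_0^{-2}$, and Cauchy's inequalities give (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{signs}]
Put $I'=\{(1+\xi)^{-1}:\xi\in I\}$.

\medskip\noindent Step I. {\em Exclusion of intermediate wave numbers.}
The Schur complement on $\G_*(\hk)$ is the form \eqref{effective} restricted to $b\in\mathbb C\hk$ and $B\in\hk\times\mathbb C^n$. It is invertible for $\xi\in I$, because both tensors are definite. By Lemma \ref{corner}, $S_{\G_*(\hk)}$ is the limit of $S_0(\hk/s)$ as $s\to0$, uniformly in $\hk$. It is therefore continuous in $\hk$. By compactness its spectrum has distance at least some $\delta\in(0,1]$ from $I'$ for all $\hk$.

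Put $\eta_0=1/\tau_0=\delta/(25\Lambda)$ and let $\rho\le\eta_0^2$. Lemma \ref{corner} with $s=\rho/\eta$ shows that
\[
I\cap\sigma(\rho,\eta\hk)=\emptyset\qquad\text{for }\rho\tau_0\le\eta\le\eta_0 .
\]
It also shows that $I'\cap\spec S_0(k)=\emptyset$ for $|k|\ge\tau_0$. Part (iii) follows from \eqref{outer}. It remains to study $\tilde S(\rho,k)$ for $|k|\le\tau_0$.

If the signs are opposite, $D(\xi,k)$ is definite for all $k$. Then $I'$ does not meet $\spec S_0(k)$, and (i) follows from compactness and \eqref{inner}. From now on the signs agree.

\medskip\noindent Step II. {\em The case $\rho=0$.}
We have $D(\xi,\tau\hk)=\xi\ee-\tau^2D_1$, where $D_1$ is semidefinite of rank $n-1$ and has the sign of $\ee$. Simultaneous diagonalization shows that the kernels of $D(\xi,\tau\hk)$ for $\tau\ge0$ have total dimension $n-1$. They occur at $0<\tau<\tau_0$.

Along a Rellich branch of $\tau\mapsto S_0(\tau\hk)$ we have $D(\xi(\tau),\tau\hk)b(\tau)=0$, with $b(\tau)\ne0$ analytic. Differentiate and multiply by $\overline b$ to get
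\[
\tau\,\xi'(\tau)\;\partial_\xi D\,b\cdot\overline b=2\mi(k\times b)\cdot\overline{(k\times b)}=2\xi\,\ee b\cdot\overline b .
\]
By \eqref{monotone}, $\partial_\xi D\,b\cdot\overline b=\|C\hat x\|^2\ge|b|^2$. So $\xi'$ has the sign of $\ee$ on every branch. Equivalently, on every eigenspace with eigenvalue in $I'$, the form of $\partial_\tau S_0$ is definite with the sign of $-\ee$.

\medskip\noindent Step III. {\em Small $\rho>0$.}
The last statement remains true for $\tilde S(\rho,\tau\hk)$ when $\rho$ is small, uniformly in $\tau\le\tau_0$ and $\hk$. If not, there are $\rho_j\to0$, $\tau_j\to\tau$, $\hk_j\to\hk$, and unit eigenvectors $f_j$ with eigenvalues $\lambda_j\to\lambda\in I'$, for which $(\partial_\tau\tilde Sf_j,f_j)$ is zero or has the wrong sign. Then $(S_0(\tau\hk)-\lambda)f_j\to0$. This operator is Fredholm, so a subsequence of the $f_j$ converges to a unit eigenvector. Since $\partial_\tau\tilde S$ is continuous by Theorem \ref{resolvent}(i), this contradicts Step II. The statement about $d\xi/d\eta$ follows.

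For small $\rho\ge0$ and $\lambda\in I'$, the path $\tau\mapsto\tilde S(\rho,\tau\hk)-\lambda$, $0\le\tau\le\tau_0$, consists of self-adjoint Fredholm operators and has invertible ends. The spectral flow of such a path is the net number of eigenvalues that cross zero. It is invariant under homotopies through such paths \cite{Phillips}, so it does not depend on $\rho$. All crossings are transversal and have the same direction. Their total multiplicity is thus the same as at $\rho=0$, namely $n-1$.
\end{proof}

\section{Stop bands over the whole Brillouin zone}
\label{zone}

In this section we prove Theorem \ref{limit}. The estimates \eqref{inner} and \eqref{outer} give only $O(\sqrt\rho)$ when $|\beta|$ is close to $\sqrt\rho$. To do better we use Lemma \ref{corner}. In the $(\eta,s)$ plane the crystal lies on the hyperbola $\eta s=\rho$, and the two limit problems lie on the axes. We interpolate between them along straight lines.

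\medskip\noindent Step I. {\em Identification of the limit set.}

Let $\mathcal S$ be the closure of the union of the spectra of all $S_0(k)$ and all $S_\infty(\beta)$. We claim that $\mathcal S=\mathcal S_0$, which also shows that $\Sigma_0$ is closed. Both sets contain $0$.

The space $\G_0(0)$ is the sum of $\G^m(0)$ and $\{[z,0]:z\in Z_0\}$, and this sum is orthogonal for every $\fa_\xi$. Hence $\sigma^m(0)\subset\sigma(\G_0(0))$. Together with Theorems \ref{cell}(iv) and \ref{count} this gives $\mathcal S_0\subset\mathcal S$.

Conversely, let $(1+\xi)^{-1}\in\mathcal S$ with $\xi\notin\Sigma_{\rm res}$. Then $\xi$ is a limit of points of $\sigma(\G_0(k_j))$ for some sequence $k_j$. For large $|k|$, Lemma \ref{corner} shows that the spectra of $S_0(k)$ and $S_\infty(k/|k|^2)$ are within $16\Lambda/|k|$ of each other. Since $\xi\notin\Sigma_{\rm res}$, the $k_j$ are bounded. For a limit point $k$ we have $\xi\in\sigma(\G_0(k))$, that is, $\det D(\xi,k)=0$. This proves the claim.

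\medskip\noindent Step II. {\em An interpolation inequality.}

Below, $c$ denotes absolute constants. Put $a=1/(40\Lambda)$. We may assume $\rho\le a^2$, because the left side of \eqref{squares} is at most one. Fix $\lambda\in[0,1]$ and write $\delta_\rho=\dist(\lambda,\mathcal S_\rho)$. For self-adjoint $S$ put
\[
\Delta(S)=\dist(\lambda,\spec S)^2=\inf_{\|v\|=1}\big((S-\lambda)^2v,v\big).
\]
For operators between $0$ and $I$ we have $|\Delta(S)-\Delta(S')|\le2\|S-S'\|$.

For a fixed direction let $\Delta(\eta,s)=\Delta(\hat S(0,\eta,s))$. The function $(\hat S-\lambda)^2$ is holomorphic for $|\rho|+|\eta|+|s|<8a$, and its norm is less than $7$ there by \eqref{cornerbound}. On the real set $|\rho|\le a$, $|\eta|+|s|\le4a$, Cauchy's inequalities bound its first derivatives by $c\Lambda$ and its second derivatives by $c\Lambda^2$. The first bound gives
\begin{equation}
|\Delta(\eta,s)-\Delta(S(\rho,\eta\hk))|\le c\Lambda\rho\qquad\text{if }\eta s=\rho,\ |\eta|+|s|\le4a .
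\label{hyperbola}
\end{equation}
Now let $w(t)=(\eta+t,s\pm t)$ for $t_-\le t\le t_+$, with $t_-\le0\le t_+$, be a segment in the square $|\eta|+|s|\le4a$. Apply the error bound for linear interpolation to $t\mapsto((\hat S(0,w(t))-\lambda)^2v,v)$ and take the infimum over unit vectors $v$. This gives
\begin{equation}
\Delta(w(0))\ge\min\{\Delta(w(t_-)),\Delta(w(t_+))\}-c\Lambda^2|t_-t_+| .
\label{interpolation}
\end{equation}

\medskip\noindent Step III. {\em The bound $\delta_\rho^2\ge\delta_0^2-c\Lambda^2\rho$.}

We must bound $\Delta(S(\rho,\eta\hk))$ from below for every $\eta\hk\in Y^*$ with $\eta\ge0$. For $\eta\le\rho/a$ the bound follows from \eqref{inner}, and for $\eta\ge a$ it follows from \eqref{outer}. In the remaining case both $\eta$ and $s=\rho/\eta$ lie in $(0,a)$. Take $w(t)=(\eta+t,s-t)$ with $t_-=-\eta$ and $t_+=s$. The ends are $(0,\eta+s)$ and $(\eta+s,0)$, where $\Delta\ge\delta_0^2$ by Lemma \ref{corner} and Step I. Since $|t_-t_+|=\rho$, the bound follows from \eqref{interpolation} and \eqref{hyperbola}.

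\medskip\noindent Step IV. {\em The bound $\delta_0^2\ge\delta_\rho^2-c\Lambda^2\rho$.}

By Step I we must bound all $\Delta(S_0(k))$ and $\Delta(S_\infty(\beta))$ from below. For $|k|\le1/a$ use \eqref{inner}, and for $|\beta|\ge a$ use \eqref{outer}. By Lemma \ref{corner}, the remaining values are of the form $\Delta(\eta,s)$ with $\eta s=0$ and $0<\eta+s<a$.

The line $w(t)=(\eta+t,s+t)$ meets the hyperbola at the roots $t_-<0<t_+$ of
\[
t^2+(\eta+s)t-\rho=0 .
\]
Again $|t_-t_+|=\rho$. At either end the two coordinates have the same sign, and the sum of their absolute values is $((\eta+s)^2+4\rho)^{1/2}<4a$. By \eqref{hyperbola}, which holds on both branches of the hyperbola, $\Delta(w(t_\pm))\ge\delta_\rho^2-c\Lambda\rho$. Now \eqref{interpolation} gives the bound, and \eqref{squares} is proved.

\medskip\noindent Step V. {\em Consequences.}

Taking $\lambda$ in $\mathcal S_\rho$ or in $\mathcal S_0$ gives the Hausdorff estimate. Let $(\lambda_1,\lambda_2)$ be a gap of $\mathcal S_0$, of length $3\omega$. Put $e=c_0\Lambda^2\rho/\omega$ and suppose that $e<\omega/2$. At the two points $\lambda_1+\omega$ and $\lambda_2-\omega$ we have $\delta_0=\omega$, and hence $|\delta_\rho-\omega|\le e$. The lower bounds on $\delta_\rho$ show that $\mathcal S_\rho$ does not meet $(\lambda_1+e,\lambda_2-e)$. The upper bounds then show that it meets both $[\lambda_1-e,\lambda_1+e]$ and $[\lambda_2-e,\lambda_2+e]$. Returning to the variable $\xi$ completes the proof of Theorem \ref{limit}.

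\section{A crystal made from two balls}
\label{balls}

In this section we prove Theorem \ref{example}. Throughout, $p>0$.

\medskip\noindent Step I. {\em Isotropy.}

The periodic sets $P+\mathbb Z^n$ and $R+\mathbb Z^n$ are invariant under the symmetries of the unit cube $Y'$ that has the same center as $P$. The electric cell problem is posed on the periodic curl free fields that vanish in $R$ and have mean $b$. For $n=3$, \eqref{intrinsic} shows that the magnetic cell problem is posed on the pairs $[f,h]$ with $h$ periodic, divergence free and of mean $B$, with $f=0$ outside $R$, and with $\curl f=h$ in $R$. Neither description refers to $\Theta$ or to the choice of cell. So the symmetric matrices $\ee$ and $\mi$ commute with the rotations of the cube and are scalar. For $n=2$, $\mi$ is scalar by definition. Note that $\mi$ does not depend on $p$, and that $\ee$ depends only on $t=\xi/p$.

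\medskip\noindent Step II. {\em The permeability takes both signs.}

Let $|B|=1$ and $x=[0,\Theta'B]$. Let $w$ be the orthogonal projection of $x$ onto $\G=\G^m(0)$. Solving the cell problem gives
\[
\mi(\xi)=\|x\|_\K^2-\big\langle(I-(1+\xi)C_\G^*C_\G)^{-1}w,w\big\rangle .
\]
Suppose that $Cw=0$. Then $x-w=[0,h]$, where $h$ vanishes in $R$, has mean $B$, is orthogonal to all periodic curls, and is divergence free if $n=3$. The last two properties make $h$ constant, which contradicts the first two. So $Cw\ne0$. Moreover $w$ is orthogonal to the pairs in $\G$ with $h=0$. By Theorem \ref{cell}(i), $w$ has a component along an eigenvector of $C_\G^*C_\G$ with eigenvalue in $(0,1)$. Thus $\mi$ has a simple pole at a positive frequency, and it takes both signs near that pole.

\medskip\noindent Step III. {\em The permittivity takes negative values.}

Let $e\in Z_0$ be orthogonal to $\nabla V_0$ and have a mean of length one. Let $w$ now be the projection of $\chi_Pe$ onto $\nabla V_0$. For $t\notin\spec T_0$ the cell problem gives
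\begin{equation}
t\,\ee=t\|e\|^2-\|e\|_P^2-\big((t-T_0)^{-1}w,w\big).
\label{epsformula}
\end{equation}
The field $e$ is harmonic and nonzero in the connected set $Y\setminus\overline R$, so $\|e\|_P>0$. Cutting off a potential for $e$ near $P$ gives $\varphi\in V_0$ with $\nabla\varphi=e$ in $P$. Then $(w,\nabla\varphi)=\|e\|_P^2$, so $w\ne0$. The elements of $\ker T_0$ vanish in $P$ and are therefore orthogonal to $w$.

By Theorem \ref{cell}(iii), the support of the spectral measure of $w$ is a nonempty countable closed set. It has an isolated point $t_0$. This point is an atom, and hence $t_0>0$. By \eqref{epsformula}, $\ee<0$ on an open interval to the right of $t_0$ that avoids $\spec T_0$. Choose $p$ so that $p$ times this interval meets an open interval on which $\mi<0$. This proves part (i).

\medskip\noindent Step IV. {\em The lowest electrostatic band is not flat.}

Let $n=2$, and move the origin to the center of $P$. The translates of $R$ that meet $Y'$ are centered at its four corners. Let $V_D$ consist of the functions in $H^1_0(Y')$ that vanish on these translates. Define $q_D$ and $Q_D$ as in \eqref{qbeta}, with $V_D$ and $Y'$ in place of $V_\beta$ and $Y$. Let $\varphi_v$ be the minimizer for $q_D(v)$. Outside $P$ it is unique and depends linearly on $v$. Functions in $V_D$ extend quasi-periodically for every $\beta$, so $Q_\beta\le Q_D$. The collar argument of section \ref{spectra} shows that $Q_D-I$ is compact.

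Put $\alpha_D=\|Q_D\|$ and $\alpha(\beta)=\|Q_\beta\|$, so that $1\le\alpha(\beta)\le\alpha_D$. We have $\alpha_D>1$. To see this, take $v=y_1$. Its bounded harmonic extension to the exterior of the disc $P$ has energy $\|v\|_{\mathcal B}^2$, and every compactly supported extension of $y_1$ plus a constant has strictly greater energy. Hence $\alpha_D$ is an eigenvalue of $Q_D$, and its eigenspace $\mathcal F$ is finite dimensional.

We first show that $\alpha(\beta)=\alpha_D$ for some $\beta$. By symmetry, $\mathcal F$ contains a nonzero $v$ with parities $\varsigma_1,\varsigma_2\in\{\pm1\}$ under the two coordinate reflections. The function $\varphi_v$ has the same parities. Choose $\beta\in\{0,\pi\}^2$ with $e^{i\beta_j}=-\varsigma_j$. The admissible variations for $q_\beta$ are the functions $\psi\in V_\beta$ that are constant on $\partial P$, and this class is invariant under both reflections. The component of $\psi$ with parities $\varsigma_1,\varsigma_2$ vanishes on $\partial Y'$, and hence on the corner discs. It is an admissible variation for $q_D$, so it is orthogonal to $\varphi_v$ in the energy of $Y'\setminus P$. The other components are orthogonal to $\varphi_v$ by parity. Thus $\varphi_v$ is also a minimizer for $q_\beta(v)$, and $\alpha(\beta)=\alpha_D$.

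Next suppose that $\alpha(\beta)=\alpha_D$ for some $\beta\in Y^*$. Then $\alpha_D$ is an eigenvalue of $Q_\beta$. An eigenvector $v$ satisfies
\[
\alpha_D\|v\|_{\mathcal B}^2=q_\beta(v)\le q_D(v)\le\alpha_D\|v\|_{\mathcal B}^2 .
\]
So $v\in\mathcal F$, and $\varphi_v$ is a minimizer for $q_\beta(v)$. Its quasi-periodic extension is then harmonic across the segments $y_1=\pm\frac12$, $|y_2|<\frac14$. Let $A_\pm v$ be the restrictions of $\partial_1\varphi_v$ to these segments, taken from inside $Y'$. We obtain $A_+v=e^{i\beta_1}A_-v$. The linear maps $A_\pm$ do not depend on $\beta$. The map $A_-$ is injective on $\mathcal F$, since a harmonic function with zero Cauchy data on a segment vanishes. So $e^{i\beta_1}$ is an eigenvalue of $A_-^{-1}A_+$ on $\mathcal F$, where $A_-^{-1}$ is a fixed left inverse. Only finitely many values of $\beta_1$ are possible. In particular $\alpha(\beta'')<\alpha_D$ for some $\beta''\ne0$.

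By \eqref{TQ}, the least nonzero point of $\spec T_\beta$ is $t(\beta)=(1+\alpha(\beta))^{-1}$. Put $t_D=(1+\alpha_D)^{-1}$. The value $t_D$ is attained at some $\beta$. If this happens at $\beta=0$, Theorem \ref{cell}(iv) still gives $\inf_{\beta\ne0}t(\beta)=t_D$. We can therefore choose $\beta'\ne0$ with
\[
0<t_D\le t(\beta')<t(\beta'')\le\tfrac12 .
\]

\medskip\noindent Step V. {\em Bloch waves in an interval of opposite signs.}

The spectra of $T_0$ and $T_{\beta'}$ are closed and countable. By \eqref{epsformula}, $t\,\ee$ is strictly increasing on each interval that avoids $\spec T_0$. So there is an open interval $J\subset(t(\beta'),t(\beta''))$ that avoids both spectra and on which $\ee$ has a fixed sign. By Step II there is an open interval $J_m$ that avoids $\sigma^m(0)$ and the $\nu_j$ and on which $\mi$ has the other sign. Take any $p$ with $pJ\cap J_m\ne\emptyset$. Let $I$ be a compact interval of positive length in this intersection.

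Join $\beta'$ to $\beta''$ by a path $\Gamma$ in $Y^*\setminus\{0\}$, and put $\xi_*=\frac12\min(pt_D,\nu_1)$. By Theorem \ref{cell},
\[
\sigma(\G_\infty(\beta))=\{0\}\cup\{\nu_j\}\cup p\spec T_\beta\qquad(\beta\in\Gamma).
\]
These sets stay at a positive distance from $\xi_*$. Their essential part $\{0,p/2,p\}$ does not meet $[\xi_*,\max I]$. At $\beta'$ and $\beta''$ they do not meet $I$. For each $\xi\in I$ the number of eigenvalues in $(\xi_*,\xi)$ is finite, and it is greater at $\beta'$ than at $\beta''$. Indeed the Dirichlet eigenvalues are common to both, while electrostatic eigenvalues occur in this interval only at $\beta'$.

By \eqref{outer} there is $\rho_0>0$, independent of $\xi\in I$, with the following properties for $\rho<\rho_0$. For $\beta\in\Gamma$ the point $\xi_*$ is not in $\sigma(\rho,\beta)$, and $M(\rho,\beta)$ has no essential spectrum in $[\xi_*,\max I]$. At $\beta'$ and at $\beta''$ the number of eigenvalues of $M(\rho,\beta)$ in $(\xi_*,\xi)$ equals its limiting value.

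Suppose that $\xi\notin\sigma(\rho,\beta)$ for all $\beta\in\Gamma$. Since $S(\rho,\beta)$ is norm continuous in $\beta$, the spectral projection of $M(\rho,\beta)$ for $(\xi_*,\xi)$ is then norm continuous along $\Gamma$. Its rank is constant, which contradicts the counts at the two ends. Hence $\xi$ is an eigenvalue of $M(\rho,\beta)$ for some $\beta\in\Gamma$. This proves part (ii) of Theorem \ref{example}.

\end{document}
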